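\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,tikz-cd}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\B}{\mathrm B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\check\Lambda}
\newcommand{\uG}{\underline{\Gamma}{}}
\newcommand{\uMaps}{\underline{\mathrm{Maps}}{}_{\mathbb Z}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Quad}{\mathrm{Quad}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\sco}{\mathrm{sc}}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{void}[subsubsection]{}
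\numberwithin{equation}{section}

\title{A short proof of the classification of \'etale metaplectic covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhao classified the rigidified \'etale $4$-cocycles on the classifying stack of a reductive group scheme $G$. We give a short proof of this theorem, over any base and for any finite coefficients of invertible order. For tori, it reduces to a Postnikov square and one extension of abelian sheaves. The reductive case follows by divided differences, with no prior knowledge of the cohomology of $\B G$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

This article gives a new proof of Zhao's classification of \'etale metaplectic covers \cite[Theorem A]{Zha}. That theorem extends Deligne's work on simply connected groups \cite{Del}, and it is the \'etale counterpart of the Brylinski--Deligne classification of central extensions by $K_2$ \cite{BD}. We first recall the statement and then compare the two proofs. All references to \cite{Zha} are to its arXiv version.

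\subsection{Classification}

\begin{void}
Fix a scheme $S$. By a \emph{coefficient sheaf} we mean a finite locally constant abelian \'etale sheaf of order invertible on $S$. Fix one, denoted by $A$. The \'etale metaplectic covers of a smooth group scheme $G\to S$ are the pointed maps $\B G\to\B^4A(1)$. They form an \'etale sheaf of connective $\Z$-module spectra:
\[
\Cov(G):=\uG_e(\B G,\B^4A(1)).
\]
\end{void}

\begin{void}\emph{Tori.}
Let $T\to S$ be a torus, with sheaves of cocharacters $\Lambda$ and characters $\cL$. The $A(-1)$-valued quadratic forms on $\Lambda$ make up the sheaf $\Quad(\Lambda):=\Sym^2\cL\otimes A(-1)$.

Let $H^{(1)}(\Lambda)$ be the extension of $\Lambda$ by $\Sym^2\Lambda$ having a set-theoretic section $s$ with $s(\lambda)+s(\lambda')=s(\lambda+\lambda')+\lambda\lambda'$. Let $H^{(2)}(\Lambda)$ be the complex
\[
\Lambda\otimes\Lambda\to H^{(1)}(\Lambda),\qquad\lambda\otimes\lambda'\mapsto\lambda\lambda',
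\]
in degrees $[-1,0]$. It has $\pi_0=\Lambda$ and $\pi_1=\wedge^2\Lambda$. Restriction to $\B(\wedge^2\Lambda)$ gives a map:
\[
r:\uMaps(H^{(2)}(\Lambda),\B^2A)\to\wedge^2\cL\otimes\B A.
\]

Next, consider the homomorphism:
\[
\beta:\Sym^2\cL\to\wedge^2\cL\otimes\Gm,\qquad xy\mapsto(x\wedge y)\otimes(-1).
\]
It takes $Q$ to $(-1)^b$, where $b(\lambda,\lambda'):=Q(\lambda+\lambda')-Q(\lambda)-Q(\lambda')$. Kummer theory gives $\Gm\otimes^LA(-1)\cong\B A$, so the derived tensor product of $\beta$ with $A(-1)$ is a map:
\[
\beta_A:\Quad(\Lambda)\to\wedge^2\cL\otimes\B A.
\]

Write $\Theta(\Lambda)$ for the fiber product of $\beta_A$ and $r$. Its sections, the $\vartheta$-data of \cite[\S4.2]{Zha}, are triples $(Q,F,h)$ made of a form $Q\in\Quad(\Lambda)$, a $\Z$-linear map $F:H^{(2)}(\Lambda)\to\B^2A$, and an isomorphism $h:r(F)\cong\beta_A(Q)$.
\end{void}

\begin{void}\label{void-reductive}\emph{Reductive group schemes.}
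Let $G\to S$ be reductive, with a Borel subgroup $B$ whose maximal quotient torus is $T$. Let $\Delta\subset\Lambda$ be the sheaf of simple coroots, and $\check\alpha$ the root attached to $\alpha\in\Delta$. The subscript ``$\sco$'' refers to the simply connected cover $G_\sco$ of the derived group, so $\Lambda_\sco\subset\Lambda$ has basis $\Delta$. A form $Q\in\Quad(\Lambda)$ is \emph{strict} (or strictly Weyl-invariant) if:
\[
b(\alpha,\lambda)=\langle\check\alpha,\lambda\rangle Q(\alpha)\qquad\text{for all }\alpha\in\Delta,\ \lambda\in\Lambda.
\]
Strict forms make up a subsheaf $\Quad(\Lambda)_\st$. Homotopy invariance gives $\Cov(B)\cong\Cov(T)$, whence a restriction map $\res_B:\Cov(G)\to\Cov(T)$.
\end{void}

\begin{thmx}[Zhao]\label{thm-main}
There are canonical $\Z$-linear equivalences as follows.
\begin{enumerate}
\item For any torus $T\to S$, we have $\Cov(T)\cong\Theta(\Lambda)$, naturally in $T$.
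\item For $(G,B)$ as above, the composition $\Cov(G_\sco)\to\Theta(\Lambda_\sco)\to\Quad(\Lambda_\sco)$ is an equivalence onto $\Quad(\Lambda_\sco)_\st$. Its inverse thus defines a map $\theta:\Quad(\Lambda_\sco)_\st\to\Theta(\Lambda_\sco)$.
\item $\Cov(G)$ is equivalent to the sheaf of quadruples $(Q,F,h,\varphi)$, where $(Q,F,h)\in\Theta(\Lambda)$, the form $Q$ is strict, and $\varphi$ is an isomorphism $(Q,F,h)|_{\Lambda_\sco}\cong\theta(Q|_{\Lambda_\sco})$.
\end{enumerate}
\end{thmx}

Part (3) is \cite[Theorem A]{Zha}. Parts (1) and (2) enter its formulation, and we prove all three.

\subsection{The two proofs}

\begin{void}
The only earlier proof that I know is Zhao's. It begins with an isomorphism $\Psi\cup\Psi\cong\Psi\cup\Psi(-1)$ for the Kummer torsor $\Psi$, compatible with $2$-torsion structures \cite[\S3]{Zha}. This is built from a primitive root of unity and then shown not to depend on it. It is used to compute the $2$-cocycles on all powers of $T$ as a pushout, and part (1) follows by a cosimplicial limit \cite[\S4.1--4.3]{Zha}. Parts (2) and (3) rest on Borovoi's abelianization of $G$, a reduction to the complex numbers, and the calculation of $H^{\le4}(\B G)$ by Gaitsgory and Lysenko \cite[Appendix B]{GL}.

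We use none of these steps. Our inputs are the structure theory of reductive groups and the standard facts listed in \S\ref{void-facts}.
\end{void}

\begin{void}\emph{Tori.}
Evaluating cocharacters gives a map $\Gm\times\B\Lambda\to\B T$, and we define $F$ by pulling back along it. This idea comes from \cite[\S3]{BD}, and Zhao uses it in \cite[\S4.5]{Zha} to interpret the classification once it is known. Our observation is that this pullback is bijective on $\pi_2$, so that Postnikov truncation supplies a Cartesian square at once. What remains is to recognize an extension of ordinary sheaves. It is governed by a single torsor attached to $\Gm^2$, which we identify by exchanging the two factors.

The comparison of $H^{(2)}(\Lambda)$ with the bar complex (Lemma \ref{lem-bar}) is dual to a calculation of Petrov and Skorobogatov \cite[\S1]{PS}. The reduction to rank two is an instance of the cross-effects of Eilenberg and Mac Lane \cite{EM}.
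\end{void}

\begin{void}\emph{Reductive group schemes.}
As in \cite{GL}, we restrict to a Borel subgroup, but we only study the relative cohomology of $\B B\to\B G$. A form is strict precisely when it is killed by the divided difference operators of \cite{BGG} and \cite{Dem}. Holm and Sjamaar \cite{HS} proved, for compact Lie groups, that these operators cut out $G$-equivariant cohomology in all degrees once the torsion index is inverted. We use the same Bott--Samelson geometry. In degree $4$, a connectivity estimate replaces their hypothesis on the coefficients.
\end{void}

\section{\'Etale cohomology}

This section fixes notation and lists the results that we quote.

\subsection{Conventions}

\begin{void}\label{void-conventions}
Sheaves live on the big \'etale site of $S$, and complexes in its derived $\infty$-category. Thus all our constructions commute with restriction to $S$-schemes. Connective complexes are regarded as sheaves of connective $\Z$-module spectra, with $\B^nM=M[n]$. The \emph{neutral component} of such a complex $K$ is the fiber of $K\to\pi_0K$. A map of connective complexes which vanishes on $\pi_0$ factors uniquely through the neutral component of its target.

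For abelian sheaves $M$ and $M'$, taking the fiber turns a map $M\to\B M'$ into an extension of $M$ by $M'$. This identifies the $\infty$-category of all such maps with the ordinary category of short exact sequences.
\end{void}

\begin{void}
For a stack $X$ over $S$, let $\uG(X,M)$ be the complex $S'\mapsto R\Gamma(X_{S'},M)$ and let $\cH^i(X,M)$ be its cohomology sheaves. If $X$ is pointed, $\uG_e(X,M)$ is the fiber of the restriction to the base point. Then $\uG_e(X,\B^nM)=\tau^{\le0}(\uG_e(X,M)[n])$.

After decomposing $S$ into open and closed pieces, a coefficient sheaf is killed by an integer $N$ invertible on $S$. For $N\mid N'$, the map $\mu_{N'}\to\mu_N$ always means the $(N'/N)$th power. For a unit $t$, we write $\Psi_N(t)$ for the $\mu_N$-torsor of its $N$th roots. The Kummer torsor $\Psi$ is the case of the coordinate on $\Gm$.
\end{void}

\subsection{Standard calculations}

\begin{void}\label{void-facts}
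Let $M$ be a coefficient sheaf killed by $N$. For schemes, the following facts are in \cite[XII, XV, XVI, XVIII]{SGA4} and \cite[VII]{SGA5}. They extend to stacks by descent.
\begin{enumerate}
\item[(a)] Pullback along $Y\times\mathbb A^n\to Y$ is bijective on $H^*(-,M)$.
\item[(b)] Cup product with $\Psi$ is an equivalence $M[-1]\cong\uG_e(\Gm,M(1))$.
\item[(c)] If $X\to Y$ is a $\mathbb P^n$-bundle and $\xi\in H^2(X,\mu_N)$ is the Chern class of a line bundle of degree one on the fibers, then $H^i(X,M)=\bigoplus_{j=0}^nH^{i-2j}(Y,M(-j))\xi^j$. The same holds, with $n=\infty$, for $Y\times\B\Gm\to Y$ and the universal line bundle.
\item[(d)] If $f$ is representable, smooth and proper of relative dimension $n$, then $Rf_*$ commutes with base change and preserves local constancy of cohomology sheaves. There is a trace map $Rf_*M\to M(-n)[-2n]$, compatible with base change.
\item[(e)] If $X$ is a proper variety over an algebraically closed field, paved by affine spaces, then its odd cohomology vanishes. Integration over the closures of the $n$-dimensional cells identifies $H^{2n}(X,M)$ with a sum of copies of $M(-n)$, one for each such cell.
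\end{enumerate}
Applying (a) to the maps $B^n\to T^n$, \'etale locally on $S$, gives $\uG(\B T,M)\cong\uG(\B B,M)$. This is the homotopy invariance used to define $\res_B$.
\end{void}

\begin{void}
For $x\in\cL$, let $c_1(x)\in\cH^2(\B T,\mu_N)$ be the Chern class of the representation of weight $-x$. By (c), these classes identify $\cH^{2i}(\B T,M)$ with $\Sym^i\cL\otimes M(-i)$, and the odd cohomology sheaves vanish. The only homotopy sheaves of $\Cov(T)$ are therefore:
\begin{equation}\label{eq-homotopy}
\pi_0\Cov(T)=\Quad(\Lambda),\qquad\pi_2\Cov(T)=\cL\otimes A.
\end{equation}
\end{void}

\section{Roots of $-1$}

The sign in the definition of $\beta$ will come from the following elementary criterion for recognizing $\Psi_N(-1)$.

\subsection{Towers of torsors}

\begin{void}
By a \emph{tower} we mean the following data:
\begin{enumerate}
\item for each $N\ge1$, a $\mu_N$-torsor $\cP_N$ over $\Z[\frac1N]$ and a map $\nu_N:\cP_N\to\mu_N$ with $\nu_N(\zeta p)=\zeta^2\nu_N(p)$;
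\item a transitive system of maps $\cP_{N'}\to\cP_N$ over $\Z[\frac1{N'}]$, for $N\mid N'$, compatible via $\mu_{N'}\to\mu_N$ with the actions and with the maps $\nu$.
\end{enumerate}
\end{void}

\begin{lem}\label{lem-tower}
Given a tower with $\cP_2(\R)=\emptyset$, there are canonical isomorphisms of $\mu_N$-torsors $z_N:\cP_N\cong\Psi_N(-1)$ with $z_N^2=\nu_N$. They are compatible with the transition maps.
\end{lem}

\begin{proof}
For $N$ odd, the equations $z^2=\nu_N(p)$ and $z^N=-1$ have the unique solution $z_N(p):=-\nu_N(p)^{(N+1)/2}$. It is equivariant in $p$.

For $N$ even, $\cP_{2N}$ is defined over $\Z[\frac1N]$ and $\cP_N=\cP_{2N}/\{\pm1\}$. Since $\nu_{2N}$ is $\{\pm1\}$-invariant, it descends to a map $z_N:\cP_N\to\mu_{2N}$. Condition (1) says that $z_N$ is $\mu_N$-equivariant. Condition (2) gives $z_N^2=\nu_N$ and $z_N^N=\nu_2$. Now $\nu_2$ is $\mu_2$-invariant, so it is a constant $\epsilon\in\mu_2(\Z[\frac12])=\{\pm1\}$. Hence $z_N$ is an isomorphism $\cP_N\cong\Psi_N(\epsilon)$. Taking $N=2$, we see that $\epsilon$ has no real square root, so $\epsilon=-1$.

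The equality $z_N=z_{N'}^{N'/N}$ follows from uniqueness if $N$ is odd, and from (2) if $N$ is even.
\end{proof}

\begin{rem}
Zhao asks in \cite[\S3]{Zha} for a more direct construction of an isomorphism $\Psi\cup\Psi\cong\Psi\cup\Psi(-1)$ compatible with $2$-torsion structures. We do not need one, but Lemma \ref{lem-tower} provides it. By \S\ref{void-facts}(b), $\Psi\cup\Psi$ corresponds to a $\mu_N$-torsor, compatibly in $N$. Anti-symmetry of the cup product trivializes the square of this torsor, which amounts to a map $\nu_N$. For $N=2$ the torsor has no real point, because $(-1)\cup(-1)\neq0$ in $H^2(\R,\Z/2)$.
\end{rem}

\section{Tori}

In this section we prove Theorem \ref{thm-main}(1). We present $\Cov(T)$ as a fiber product in \S\ref{sect-square}, and identify one of the two maps in that fiber product with $\beta_A$ in \S\ref{sect-extension}.

\subsection{The Cartesian square}\label{sect-square}

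\begin{lem}\label{lem-bar}
The sheaf $\uG_e(\B\Lambda,\B^3A)$ has $\pi_0=\wedge^3\cL\otimes A$. Its neutral component is $\uMaps(H^{(2)}(\Lambda),\B^2A)$, naturally in $\Lambda$ and $A$.
\end{lem}

\begin{proof}
We have $\uG_e(\B\Lambda,A)=R\underline{\mathrm{Hom}}(K,A)$, where $K$ is the bar complex $\cdots\to\Z[\Lambda^2]\to\Z[\Lambda]$ in homological degrees $\ge1$. Its homology sheaves are $\wedge^i\Lambda$, for $i\ge1$. The formulas
\[
[\lambda]\mapsto s(\lambda),\qquad[\lambda|\lambda']\mapsto\lambda\otimes\lambda'
\]
define a chain map from $K$ to $H^{(2)}(\Lambda)$ placed in homological degrees $2$ and $1$. Indeed, $d[\lambda|\lambda']$ goes to $s(\lambda')-s(\lambda+\lambda')+s(\lambda)=\lambda\lambda'$, and a bilinear map is a $2$-cocycle. This chain map is the identity on $H_1=\Lambda$ and on $H_2=\wedge^2\Lambda$, the latter being generated by the cycles $[\lambda|\lambda']-[\lambda'|\lambda]$. Hence $H^{(2)}(\Lambda)[1]\cong\tau^{\ge-2}K$. Since each $\wedge^i\Lambda$ is locally free of finite rank, applying $R\underline{\mathrm{Hom}}(-,A[3])$ gives both assertions.
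\end{proof}

\begin{void}
The map $\Gm\times\Lambda\to T$, $(t,\lambda)\mapsto\lambda(t)$ is additive in $\lambda$ and trivial for $t=1$. On bar constructions, it gives a pointed map $\ev:\Gm\wedge\B\Lambda\to\B T$. By \S\ref{void-facts}(b), pullback along $\ev$ is a $\Z$-linear map:
\begin{equation}\label{eq-ev}
\Cov(T)\to\uG_e(\Gm\wedge\B\Lambda,\B^4A(1))\cong\uG_e(\B\Lambda,\B^3A).
\end{equation}

View $x\in\cL$ as a class in $\cH^1(\B\Lambda,\Z)$. On $\Gm\times\B\Lambda$, the representation of weight $x$ pulls back to the line bundle with cocycle $\lambda\mapsto t^{\langle x,\lambda\rangle}$. Its class is the cup product of $t\in H^0(\Gm,\Gm)$ with $x$. Taking the Kummer coboundary, we find:
\begin{equation}\label{eq-chern}
\ev^*c_1(x)=\pm\Psi\cup x,
\end{equation}
for a universal sign which plays no role below.

By \eqref{eq-chern}, the map \eqref{eq-ev} is bijective on $\pi_2=\cL\otimes A$. It vanishes on $\pi_0$: the forms $xy\otimes a$ generate $\Quad(\Lambda)$, each is pulled back from $\Gm^2$, and $\wedge^3\Z^2=0$. By Lemma \ref{lem-bar}, it therefore factors uniquely through a map:
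\[
\mathbf F:\Cov(T)\to\uMaps(H^{(2)}(\Lambda),\B^2A).
\]
\end{void}

\begin{prop}\label{prop-square}
There is a Cartesian square, natural in $T$ and $A$:
\[
\begin{tikzcd}
\Cov(T)\ar[r]\ar[d,"\mathbf F"]&\Quad(\Lambda)\ar[d,"\kappa"]\\
\uMaps(H^{(2)}(\Lambda),\B^2A)\ar[r,"r"]&\wedge^2\cL\otimes\B A
\end{tikzcd}
\]
\end{prop}

\begin{proof}
Both horizontal arrows are the truncation maps $X\to\tau^{\ge-1}X$. For the upper one this is \eqref{eq-homotopy}, and for the lower one it holds because the fiber of $r$ is $\cL\otimes\B^2A$. Put $\kappa:=\tau^{\ge-1}\mathbf F$. The induced map on horizontal fibers is $\B^2(\pi_2\mathbf F)$, which is an equivalence.
\end{proof}

\subsection{The extension defined by $\kappa$}\label{sect-extension}

\begin{void}
Let $E_A(T)$ be the common fiber of $\mathbf F$ and $\kappa$. It is an abelian sheaf, contravariant in $T$ and additive in $A$, and it sits in an exact sequence:
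\begin{equation}\label{eq-extension}
0\to\wedge^2\cL\otimes A\to E_A(T)\to\Sym^2\cL\otimes A(-1)\to0.
\end{equation}

Take $A=\mu_N$ and $T=\Gm^2$, with basic characters $e_1$, $e_2$. The lifts of the form $e_1e_2$ to $E_{\mu_N}(\Gm^2)$ make up a torsor $\cP_N$ under $(e_1\wedge e_2)\otimes\mu_N\cong\mu_N$. The exchange $\sigma$ of the two factors fixes $e_1e_2$ and negates $e_1\wedge e_2$. Hence it acts on $\cP_N$, with $\sigma(\zeta p)=\zeta^{-1}\sigma(p)$. Define $\nu_N:\cP_N\to\mu_N$ by:
\[
p=\nu_N(p)\cdot\sigma(p).
\]
Then $\nu_N(\zeta p)=\zeta^2\nu_N(p)$. These objects are defined over $\Z[\frac1N]$, and functoriality in $A$ makes them a tower.
\end{void}

\begin{lem}\label{lem-real}
The torsor $\cP_2$ has no real point.
\end{lem}

\begin{proof}
We work over $\R$ with coefficients in $\Z/2$. A real point would give a cover $\gamma$ of $\Gm^2$ with quadratic form $e_1e_2$ and with $\ev^*\gamma$ trivial. By \S\ref{void-facts}(c), the class of $\gamma$ is:
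\[
c_1(e_1)c_1(e_2)+a_1c_1(e_1)+a_2c_1(e_2),\qquad a_1,a_2\in H^2(\R).
\]
Now $H^*(\Gm\times\B\Z^2)$ is free over $H^*(\Gm)$ with basis $1$, $e_1$, $e_2$, $e_1\cup e_2$. By \eqref{eq-chern}, the coefficient of $e_1\cup e_2$ in $\ev^*\gamma$ is $\Psi\cup\Psi$. Its value at $-1\in\Gm(\R)$ is the square of the generator of the polynomial ring $H^*(\R,\Z/2)$. This is nonzero, a contradiction.
\end{proof}

\begin{void}
Let $p$ be a local section of $\cP_N$. Two characters $x,y\in\cL$ define a map $T\to\Gm^2$, and we write $\{x,y\}_p\in E_{\mu_N}(T)$ for the pullback of $p$. This symbol lifts the form $xy$. By construction:
\begin{align}
\{x,y\}_p-\{y,x\}_p&=(x\wedge y)\otimes\nu_N(p),\label{eq-swap}\\
\{x,y\}_{\zeta p}-\{x,y\}_p&=(x\wedge y)\otimes\zeta.\label{eq-change}
\end{align}
\end{void}

\begin{lem}\label{lem-bilinear}
The symbol $\{x,y\}_p$ is bilinear.
\end{lem}

\begin{proof}
We have $\{x,0\}_p=\{0,y\}_p=0$. Indeed, these sections are pulled back from $\Gm$, where a section is determined by its quadratic form since $\wedge^2\Z=0$.

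By \eqref{eq-swap}, it suffices to show that $d:=\{x+x',y\}_p-\{x,y\}_p-\{x',y\}_p$ vanishes. We may assume that $T=\Gm^3$ with basic characters $x$, $x'$, $y$. The quadratic form of $d$ is zero, so $d$ is an alternating form on $\Z^3$. By the first paragraph, it vanishes on each of the three coordinate planes. Hence $d=0$.
\end{proof}

\begin{prop}\label{prop-kappa}
There is a canonical isomorphism $\kappa\cong\beta_A$, natural in $T$ and $A$.
\end{prop}

\begin{proof}
Let $E'_A(T)$ be the fiber of $\beta_A$. By \S\ref{void-conventions}, we must identify this extension with \eqref{eq-extension}.

Suppose that $N$ kills $A$, so $A(-1)=\underline{\mathrm{Hom}}(\mu_N,A)$. By additivity in $A$, the sheaf $E_{\mu_N}(T)$ is killed by $N$ and there is a natural map $E_{\mu_N}(T)\otimes_{\Z/N}A(-1)\to E_A(T)$. The sequence \eqref{eq-extension} for $\mu_N$ is locally split, its last term being locally free over $\Z/N$. So this is a map of extensions which is the identity on the outer terms, hence an isomorphism. The same applies to $E'$, and we are reduced to $A=\mu_N$.

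The pullback of $E'_{\mu_N}(T)$ along $\Sym^2\cL\to\Sym^2\cL/N$ is, by definition of $\beta_{\mu_N}$, the pullback of the Kummer sequence along $\beta$:
\[
\tilde E:=\{(Q,u)\in\Sym^2\cL\times(\wedge^2\cL\otimes\Gm)\mid u^N=\beta(Q)\}.
\]
As $E'_{\mu_N}(T)$ is killed by $N$, it equals $\tilde E/N$. It thus suffices to construct a map $\tilde E\to E_{\mu_N}(T)$ which is the identity on $\wedge^2\cL\otimes\mu_N$ and reduces quadratic forms modulo $N$.

Lemmas \ref{lem-tower} and \ref{lem-real} give an isomorphism $z_N:\cP_N\cong\Psi_N(-1)$ with $z_N^2=\nu_N$. For a local section $p$ of $\cP_N$, set:
\[
\{x,y\}'_p:=\bigl(xy,\ (x\wedge y)\otimes z_N(p)\bigr).
\]
This bilinear symbol lies in $\tilde E$ because $z_N(p)^N=-1$. It satisfies \eqref{eq-swap} because $z_N^2=\nu_N$, and \eqref{eq-change} because $z_N$ is equivariant.

The kernel of $\cL^{\otimes2}\to\Sym^2\cL$ is spanned by the tensors $x\otimes y-y\otimes x$. Therefore $\tilde E$ is generated by $\wedge^2\cL\otimes\mu_N$ and the symbols $\{x,y\}'_p$, subject only to bilinearity and \eqref{eq-swap}. By Lemma \ref{lem-bilinear}, the rule $\{x,y\}'_p\mapsto\{x,y\}_p$ defines the required map locally. By \eqref{eq-change} it does not depend on $p$, so it is defined over $S$. It is natural in $T$ by construction. It is compatible with enlarging $N$ by the last assertion of Lemma \ref{lem-tower}.
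\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}(1)]
By Proposition \ref{prop-square}, $\Cov(T)$ is the fiber product of $r$ and $\kappa$. By Proposition \ref{prop-kappa}, this fiber product is $\Theta(\Lambda)$.
\end{proof}

\begin{rem}
Once $\mathbf F$ is given, there is only one natural way to define $h$. Two isomorphisms $\kappa\cong\beta_A$, natural in $S$, $T$ and $A$, differ by a natural map $\Quad(\Lambda)\to\wedge^2\cL\otimes A$. Such a map is determined by the images $(e_1\wedge e_2)\otimes\zeta_N$ of $e_1e_2$ for $A=\mu_N$. Applying $\sigma$ gives $\zeta_N^2=1$. Hence $\zeta_N=1$ for $N$ odd, and $\zeta_N=\zeta_{2N}^2=1$ for $N$ even.
\end{rem}

\section{Reductive group schemes}

We now prove parts (2) and (3) of Theorem \ref{thm-main}, in the notation of \S\ref{void-reductive}. In \S\ref{sect-relative} we study the obstruction to descending a cover from $B$ to $G$. The classification is deduced in \S\ref{sect-classification}.

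\subsection{Divided differences}\label{sect-relative}

\begin{void}
Put $M:=A(1)$ and let $f:\B B\to\B G$ be the natural map. It is representable, smooth and proper, with fiber $G/B$. Let $\cF$ be the cone of $M\to Rf_*M$, and set $C_G:=\uG(\B G,\cF)$. We obtain a triangle, natural with respect to $G_\sco\to G$:
\begin{equation}\label{eq-triangle}
\uG_e(\B G,M)\to\uG_e(\B T,M)\xrightarrow{\delta}C_G.
\end{equation}
\end{void}

\begin{prop}\label{prop-relative}
The complex $C_G$ has the following properties:
\begin{enumerate}
\item $\cH^i(C_G)=0$ for $i\le1$ and for $i=3$;
\item the maps $\cH^2(C_G)\to\cH^2(C_{G_\sco})\xleftarrow{\delta}\cL_\sco\otimes A$ are isomorphisms;
\item the kernel of $\delta:\Quad(\Lambda)\to\cH^4(C_G)$ is $\Quad(\Lambda)_\st$.
\end{enumerate}
\end{prop}

\begin{proof}
The assertions are \'etale local on $S$. We may thus assume that $G$ is split, with Weyl group $W$, and that $B$ is the Borel subgroup of the positive roots \cite[XXII]{SGA3}.

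\emph{Step 1: pullback to $\B B$.} The flag variety is connected and has no $H^1$. So for any finite locally constant sheaf $L$ of invertible order on $\B G$, the cone of $L\to Rf_*f^*L$ lies in degrees $\ge2$. In particular, $\cF$ lies in degrees $\ge2$. Applying the same remark to the cohomology sheaves of $\cF$, we see that the cone of $\cF\to Rf_*f^*\cF$ lies in degrees $\ge4$. Hence $\cH^i(C_G)\to\cH^i(\B B,f^*\cF)$ is bijective for $i\le3$ and injective for $i=4$.

Let $Z:=\B B\times_{\B G}\B B$, with projections $p_0$, $p_1$. By base change, $f^*\cF$ is the cone of $M\to Rp_{0*}M$. Restriction to the diagonal retracts this map, so $\cH^i(\B B,f^*\cF)$ is the sheaf of classes in $\cH^i(Z,M)$ vanishing on the diagonal. In these terms, $\delta(u)$ is sent to $p_1^*u-p_0^*u$.

\emph{Step 2: Schubert classes.} Let $P_\alpha\supset B$ be the parabolic subgroup of semisimple rank one attached to $\alpha\in\Delta$. For each $w\in W$, choose a reduced expression $w=s_{\alpha_1}\cdots s_{\alpha_n}$, with $n=\ell(w)$, and form:
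\[
Z_w:=\B B\times_{\B P_{\alpha_1}}\B B\times_{\B P_{\alpha_2}}\cdots\times_{\B P_{\alpha_n}}\B B.
\]
Denote its projections by $q_0,\dots,q_n$. The map $q_0$ is smooth and proper. On geometric fibers over the first factor, $(q_0,q_n):Z_w\to Z$ is the Bott--Samelson map, which is birational onto the Schubert variety of $w$ \cite{Dem}. Pulling back to each $Z_w$ and taking the trace $q_{0*}$ gives a map:
\[
Rp_{0*}M\to\bigoplus_{w\in W}M(-\ell(w))[-2\ell(w)].
\]
It is an equivalence, as one checks on geometric fibers using the Bruhat decomposition and \S\ref{void-facts}(e). Its component at $w=1$ is restriction to the diagonal. Together with Step 1, this gives maps:
\begin{equation}\label{eq-schubert}
\cH^i(C_G)\to\bigoplus_{w\ne1}\cH^{i-2\ell(w)}(\B T,M(-\ell(w))),
\end{equation}
bijective for $i\le3$ and injective for $i=4$. The $w$-component of $\delta(u)$ is:
\[
\partial_wu:=q_{0*}(q_n^*u-q_0^*u).
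\]
Since $\B T$ has no odd cohomology sheaves, (1) follows. We also get $\cH^2(C_G)\cong\bigoplus_{\alpha\in\Delta}A$. The stacks $\B B$, $Z$ and $Z_w$ for $G_\sco$ are obtained from those for $G$ by base change along $\B G_\sco\to\B G$. So the first map in (2) is the identity of $\bigoplus_{\alpha\in\Delta}A$.

\emph{Step 3: a simple reflection.} Let $w=s_\alpha$. Then $q_0:Z_w\to\B B$ is a $\mathbb P^1$-bundle, and the diagonal $D$ is a section. For $x\in\cL$, abbreviate $q_0^*c_1(x)$ to $x$. The normal bundle of $D$ is given by $\mathrm{Lie}(P_\alpha)/\mathrm{Lie}(B)$, of weight $-\check\alpha$. Hence the class $\xi:=[D]-\check\alpha$ vanishes on $D$ and has degree one on the fibers. The projection formula gives $\xi\cdot[D]=0$, that is:
\[
\xi^2=-\check\alpha\xi.
\]
The class $q_1^*c_1(x)$ agrees with $x$ on $D$ and has degree $\langle x,\alpha\rangle$ on the fibers. By \S\ref{void-facts}(c):
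\[
q_1^*c_1(x)=x+\langle x,\alpha\rangle\xi.
\]
Thus in degree $2$, $\delta$ is the map $x\otimes a\mapsto(\langle x,\alpha\rangle a)_{\alpha\in\Delta}$. As $\Delta$ is a basis of $\Lambda_\sco$, this completes the proof of (2).

The last two displayed formulas give:
\[
q_1^*(c_1(x)c_1(y))-xy=\bigl(\langle x,\alpha\rangle y+\langle y,\alpha\rangle x-\langle x,\alpha\rangle\langle y,\alpha\rangle\check\alpha\bigr)\xi.
\]
By linearity, every $Q\in\Quad(\Lambda)$ satisfies:
\begin{equation}\label{eq-divided}
q_1^*Q-q_0^*Q=\bigl(b(\alpha,-)-Q(\alpha)\check\alpha\bigr)\xi.
\end{equation}
If $\delta(Q)=0$, then $\partial_{s_\alpha}Q=b(\alpha,-)-Q(\alpha)\check\alpha$ vanishes for all $\alpha\in\Delta$, so $Q$ is strict. Conversely, let $Q$ be strict and let $w$ be arbitrary. Pulling back \eqref{eq-divided} along the maps $(q_{j-1},q_j):Z_w\to Z_{s_{\alpha_j}}$ gives $q_0^*Q=q_1^*Q=\cdots=q_n^*Q$. Hence $\partial_wQ=0$ for all $w\neq1$, and $\delta(Q)=0$ by the injectivity of \eqref{eq-schubert}. This proves (3).
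\end{proof}

\subsection{Classification}\label{sect-classification}

\begin{void}
Truncating \eqref{eq-triangle} exhibits $\Cov(G)$ as the fiber, among connective complexes, of $\delta:\Cov(T)\to\tau^{\le0}(C_G[4])$. By Proposition \ref{prop-relative}(1), the neutral component of the target is $\B^2\cH^2(C_G)$. By Proposition \ref{prop-relative}(3), its preimage is the full subsheaf $\Cov(T)_\st$ of covers whose quadratic form is strict. We obtain a map of fiber sequences:
\begin{equation}\label{eq-final}
\begin{tikzcd}
\Cov(G)\ar[r,"\res_B"]\ar[d]&\Cov(T)_\st\ar[r,"\delta"]\ar[d]&\B^2\cH^2(C_G)\ar[d]\\
\Cov(G_\sco)\ar[r,"\res_{B_\sco}"]&\Cov(T_\sco)_\st\ar[r,"\delta"]&\B^2\cH^2(C_{G_\sco})
\end{tikzcd}
\end{equation}
\end{void}

\begin{proof}[Proof of Theorem \ref{thm-main}(2), (3)]
By Proposition \ref{prop-relative}(2), the lower map $\delta$ in \eqref{eq-final} is bijective on $\pi_2$. In view of \eqref{eq-homotopy}, its fiber $\Cov(G_\sco)$ is discrete and maps isomorphically onto $\Quad(\Lambda_\sco)_\st$. This is (2).

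By the same proposition, the right vertical arrow of \eqref{eq-final} is an equivalence. The left square is therefore Cartesian. Substituting (1) and (2) into it gives:
\[
\Cov(G)\cong\Theta(\Lambda)_\st\times_{\Theta(\Lambda_\sco)}\Quad(\Lambda_\sco)_\st,
\]
where $\Theta(\Lambda)_\st$ consists of the triples with $Q$ strict. A section of the right-hand side is such a triple $(Q,F,h)$, a strict form $Q'$ on $\Lambda_\sco$, and an isomorphism $\varphi:(Q,F,h)|_{\Lambda_\sco}\cong\theta(Q')$. The existence of $\varphi$ forces $Q'=Q|_{\Lambda_\sco}$, so these are exactly the quadruples of (3).
\end{proof}

\begin{rem}
The low-degree cohomology of $\B G$, which is an input in \cite{Zha}, can now be read off from \eqref{eq-final}. The map $\Cov(G)\to\Quad(\Lambda)_\st$ is surjective on $\pi_0$ because $\B^2\cH^2(C_G)$ is connected. Its fiber is that of the restriction $\cL\otimes\B^2A\to\cL_\sco\otimes\B^2A$, namely $\uMaps(\Lambda/\Lambda_\sco,\B^2A)$. Compare \cite[Proposition 5.1.11]{Zha}.
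\end{rem}

\begin{thebibliography}{SGA5}

\bibitem[BGG]{BGG} I.~N. Bernstein, I.~M. Gelfand, and S.~I. Gelfand, \emph{Schubert cells and the cohomology of the spaces $G/P$}, Russian Math. Surveys \textbf{28} (1973), no.~3, 1--26.

\bibitem[BD]{BD} J.-L. Brylinski and P. Deligne, \emph{Central extensions of reductive groups by $K_2$}, Publ. Math. IH\'ES \textbf{94} (2001), 5--85.

\bibitem[Del]{Del} P. Deligne, \emph{Extensions centrales de groupes alg\'ebriques simplement connexes et cohomologie galoisienne}, Publ. Math. IH\'ES \textbf{84} (1996), 35--89.

\bibitem[Dem]{Dem} M. Demazure, \emph{D\'esingularisation des vari\'et\'es de Schubert g\'en\'eralis\'ees}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{7} (1974), 53--88.

\bibitem[EM]{EM} S. Eilenberg and S. Mac Lane, \emph{On the groups $H(\Pi,n)$, II: Methods of computation}, Ann. of Math. (2) \textbf{60} (1954), 49--139.

\bibitem[GL]{GL} D. Gaitsgory and S. Lysenko, \emph{Parameters and duality for the metaplectic geometric Langlands theory}, Selecta Math. \textbf{24} (2018), 227--301; corrected version, arXiv:1608.00284.

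\bibitem[HS]{HS} T.~S. Holm and R. Sjamaar, \emph{Torsion and abelianization in equivariant cohomology}, Transform. Groups \textbf{13} (2008), 585--615; arXiv:math/0607069.

\bibitem[PS]{PS} A. Petrov and A. Skorobogatov, \emph{On spectral sequences for semiabelian varieties over non-closed fields}, arXiv:2411.15353.

\bibitem[SGA3]{SGA3} M. Demazure and A. Grothendieck, \emph{Sch\'emas en groupes}, Lecture Notes in Math. 151--153, Springer, 1970.

\bibitem[SGA4]{SGA4} M. Artin, A. Grothendieck, and J.-L. Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas, Tome 3}, Lecture Notes in Math. 305, Springer, 1973.

\bibitem[SGA5]{SGA5} A. Grothendieck et al., \emph{Cohomologie $\ell$-adique et fonctions $L$}, Lecture Notes in Math. 589, Springer, 1977.

\bibitem[Zha]{Zha} Y. Zhao, \emph{\'Etale metaplectic covers of reductive group schemes}, J. Eur. Math. Soc. (2025), DOI 10.4171/JEMS/1596; arXiv:2204.00610.

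\end{thebibliography}

\end{document}
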